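\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Weighted Halfspace Range Sampling, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted range sampling, a query asks for $k$ independent samples from the
input points in a range, each drawn with probability proportional to its weight.
Afshani and Phillips (2019) showed that for $n$ points in $\R^3$ with weights in
$[1,U]$, halfspace queries can be answered in $O(\log^2 n+k)$ expected time using
$O(n\min\{\log n,\log\log_n U\})$ space. Their proof relies on the internals of
an optimal unweighted sampling structure, on one-dimensional weighted range
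sampling, and on optimal approximate range counting.

We give a short proof of the same theorem that needs none of these. Two
arguments replace them. First, the conflict lists of a hierarchy of shallow
cuttings become small once we set aside the few planes that occur in many lists
and merge planes that the cuttings do not distinguish. Second, a doubling search
over the weight classes, taken in random order, finds suitable lists without any
counting structure.
\end{abstract}

\section{Introduction}

A range searching structure stores a point set $P$ and answers questions about
the points in a query range. Its cost depends heavily on the question. For
halfspaces in $\R^3$ and linear space, emptiness can be decided in logarithmic
time, while the best known methods for adding up the weights in the range take
roughly $n^{2/3}$ time.

\paragraph{Sampling queries.}
Suppose that each $p\in P$ has a positive weight $w(p)$, and write $w(Y)$ for the
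total weight of a set $Y$. A sampling query gives a halfspace $h$ and an integer
$k$. It asks for $k$ random points of $P\cap h$, each equal to $p$ with
probability exactly $w(p)/w(P\cap h)$. The samples must be independent of each
other and of the answers to earlier queries. Rejection sampling avoids computing
the denominator, provided that we can sample from a superset of $P\cap h$ of
comparable weight. Shallow cuttings supply such supersets. The difficulty is to
store them in linear space and to find the right ones quickly.

\paragraph{The previous results.}
Walker's alias table~\cite{Walker} draws from a fixed distribution on $s$ items
in constant time. It has size $O(s)$ and can be built in $O(s)$
time~\cite{Vose}. Hu, Qiao, and Tao~\cite{HQT} introduced independent range
sampling in one dimension; see Tao~\cite{Tao} for a survey. Afshani and
Wei~\cite{AW} solved the weighted problem in one dimension, and gave an optimal
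structure for unweighted points and 3D halfspaces.

Afshani and Phillips~\cite{AP} then proved the bounds quoted in the abstract,
which give linear space whenever $U=n^{O(1)}$. Besides shallow cuttings, their
proof imports three data structures. It represents conflict lists by subtrees of
the ``global structure'' that forms part of the 3D solution of~\cite{AW}. It
samples from these subtrees with the one-dimensional structure of~\cite{AW}. It
selects the cuttings with the approximate range counting structure of Afshani,
Hamilton, and Zeh~\cite{AHZ}. Small ranges are handled by repeating the
construction inside conflict lists.

More recently, Afshani, Nekrich, and Staals~\cite{ANS} answered halfspace range
maximum queries in $O(\log^{3/2}n)$ time with $O(n\log n)$ space. They report a
corresponding speedup for sampling, obtained by substituting their structure
into~\cite{AP}. We are not aware of an earlier proof of the space bound
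of~\cite{AP} that avoids the three structures above.

\paragraph{Our results.}
We reprove the theorem of Afshani and Phillips on exact sampling, with the same
space and query bounds (Theorem~\ref{thm:main}). Their separate results on
worst-case query time, an approximate sampler and a conditional lower bound, are
not treated here. We use four classical tools: alias tables, planar point
location, the existence of shallow cuttings, and the Clarkson--Shor bound on
$(\le\ell)$-sets. The first three are also used in~\cite{AP}. In our structure a
conflict list is just an alias table over shared arrays (Lemmas~\ref{lem:atoms}
and~\ref{lem:band}), and approximate counting is replaced by a doubling loop
(Lemma~\ref{lem:order}). No bit packing is involved.

We keep the outer framework of~\cite{AP}: weight classes, a tree of lower
envelopes that locates the largest weight, and rejection. We prove all that we
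need from it. The other steps also have precedents. Setting aside planes that
occur in many conflict lists is an idea of Chan~\cite{Chan10}. Counting shallow
equivalence classes is familiar from work on shallow cell
complexity~\cite{CGKS}. The closest relative of our compression step that we
know is due to Nekrich~\cite[Theorem~2]{Nekrich}. For 3D dominance ranges, he
discards a small set of points, including the frequent ones, and covers each
remaining conflict list by a few boxes. Treating polylogarithmic ranges by a
second round and the smallest ones by a scan follows~\cite{AW,AP}.
Lemma~\ref{lem:order} is in the spirit of Chan's randomized optimization
technique~\cite{Chan99} and of precision sampling~\cite{AKO}.

\section{A Randomized Reduction}\label{sec:reduction}

This section reduces weighted sampling to an unweighted operation that we call a
probe. It uses no geometry. The input is a set $X$ of $n\ge2$ weighted elements,
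and a range is a subset $R\subseteq X$ for which membership can be tested in
constant time. We work in the real RAM, where a uniform real in $[0,1]$ or a
uniform index into an array can be drawn in constant time. Logarithms are binary.

A \emph{sampler} for a set $Y$ is a pointer to a structure that returns $|Y|$ or
a uniformly random element of $Y$ in $O(1)$ time, and lists $Y$ in $O(1+|Y|)$
time. An array is a sampler. Samplers for $s$ disjoint sets can be
\emph{combined} into one for their union, using $O(s)$ extra time and space:
build an alias table on the nonempty sets, weighted by size. We will nest this
operation at most twice.

\begin{definition}[Probe]
A \emph{probe} of a set $X'\subseteq X$ receives a range $R$ and a real
\emph{scale} $r>0$. It either fails, which is allowed only if $|R\cap X'|>r$, or
returns a sampler for a set $Y$ with
\[
  R\cap X'\subseteq Y\subseteq X' \qquad\text{and}\qquad |Y|\le Cr .
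\]
Here $C\ge1$ is an absolute constant.
\end{definition}

A query will involve $O(\log n)$ weight classes, and we can afford only $O(1)$
probes per class on average. This rules out a binary search for the best scale
in each class. However, only the \emph{total} weight of the returned sets
matters.

\begin{lemma}\label{lem:order}
Suppose we are given a range $R$, sets $X_1,\dots,X_M$ that can be probed, and
positive reals $c_1,\dots,c_M$ and $B$. Define the (unknown) numbers
$a_j=c_j|R\cap X_j|$ and $A=B+\sum_j a_j$. With an expected $O(M+\log(A/B))$
probes and other operations, we can obtain samplers for sets $Y_j$ with
$R\cap X_j\subseteq Y_j\subseteq X_j$, such that $\sum_j c_j|Y_j|=O(A)$ always
holds.
\end{lemma}

\begin{proof}
Renumber the sets in uniformly random order and put $S_0=B$. For $j=1,\dots,M$,
probe $X_j$ at scale $u/c_j$ for
\[
  u=S_{j-1}/M,\quad 2S_{j-1}/M,\quad 4S_{j-1}/M,\quad\dots
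\]
until a probe returns a set $Y_j$. Let $u_j$ be the last value of $u$, and put
$S_j=S_{j-1}+u_j$.

Either the first probe succeeded, or the probe for $u_j/2$ failed and hence
$u_j<2a_j$. Together with the definition of a probe, this gives
\begin{equation}\label{eq:u}
  u_j\le S_{j-1}/M+2a_j \qquad\text{and}\qquad a_j\le c_j|Y_j|\le Cu_j .
\end{equation}
Thus $S_j\le(1+1/M)S_{j-1}+2a_j$, and so $S_M\le 2eA$. It follows that
$\sum_jc_j|Y_j|\le CS_M=O(A)$.

The number of probes is
\begin{equation}\label{eq:count}
  \sum_{j=1}^M\Bigl(1+\log\frac{Mu_j}{S_{j-1}}\Bigr)
  \;=\;M+\log\frac{S_M}{B}+\sum_{j=1}^M\log\frac{Mu_j}{S_j}.
\end{equation}
By~\eqref{eq:u} we have $S_j\ge(a_1+\dots+a_j)/C$, and therefore, reading $0/0$
as $0$,
\[
  \frac{u_j}{S_j}\le\frac1M+2C\,\frac{a_j}{a_1+\dots+a_j}.
\]
The last fraction has expectation at most $1/j$, by symmetry among the first $j$
positions. Hence $\E[u_j/S_j]\le3C/j$. By Jensen's inequality, the last sum
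in~\eqref{eq:count} has expectation at most
$\sum_j\log(3CM/j)=M\log(3C)+\log(M^M/M!)=O(M)$.
\end{proof}

Let $c(x)$ be $w(x)$ rounded up to a power of two. A \emph{class} is a nonempty
set consisting of all elements with a given value of $c$.

\begin{lemma}\label{lem:reduction}
Suppose that every class can be probed in $O(\log n)$ time. With $O(n)$ extra
space we can do the following. Given a nonempty range $R$ and a number $B$ such
that the largest weight in $R$ lies in $[B,nB)$, we can draw $k$ independent
weighted samples from $R$ in $O(\log^2n+k)$ expected time.
\end{lemma}

\begin{proof}
Store the elements in one array and the classes in another, both sorted by $c$.
Put $W=w(R)$, so that $B\le W\le n^2B$.

\emph{Step 1: select the classes.} The set $Y_0=\{x\in X:c(x)\le B/n\}$ is a
prefix of the first array. Put $c_0=B/n$, so that $c_0|Y_0|\le B$. Let
$X_1,\dots,X_M$ be the classes whose rounded weights $c_1,\dots,c_M$ lie in
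$(B/n,\,2nB)$. Then $1\le M\le2\log n+2$, and these classes together with $Y_0$
cover $R$. Binary search finds all of them in $O(\log n)$ time.

\emph{Step 2: cover the range.} Apply Lemma~\ref{lem:order} to obtain
$Y_1,\dots,Y_M$. Here $A\le B+2W\le 3W\le3n^2B$, so we expect $O(\log n)$ probes.
The sets $Y_0,\dots,Y_M$ are disjoint and cover $R$, each $x\in Y_j$ has
$w(x)\le c_j$, and
\[
  T:=\sum_{j=0}^Mc_j|Y_j|=O(W).
\]
Build an alias table on the terms of this sum.

\emph{Step 3: sample and reject.} In one trial, pick $j$ with probability
$c_j|Y_j|/T$ and draw $x$ uniformly from $Y_j$. If $x\in R$, output $x$ with
probability $w(x)/c_j$. A trial takes $O(1)$ time and outputs each $x\in R$ with
probability exactly $w(x)/T$. It therefore succeeds with probability
$W/T=\Omega(1)$, and $k$ outputs take $O(k)$ expected time.

Conditioned on any outcome of Step~2, the outputs are independent with
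distribution $w(x)/W$. The same is then true unconditionally. A query uses fresh
randomness and changes no stored data, so its outputs are also independent of
earlier answers.
\end{proof}

\section{Halfspace Sampling in 3D}

\subsection{Preliminaries}

After permuting and reflecting the coordinates, an open query halfspace can be
written as $\alpha x+\beta y+z<\gamma$ with $|\alpha|,|\beta|\le1$. We build one
structure for each of the six cases. Map each input point $(x,y,z)$ to the plane
that is the graph of $(\alpha,\beta)\mapsto\alpha x+\beta y+z$. The point lies in
the halfspace exactly when its plane passes below $q=(\alpha,\beta,\gamma)$.
Here and in what follows, ``below'' and ``above'' are strict. For a closed
halfspace we raise $q$ by a symbolic infinitesimal.

From now on, elements are planes and a range consists of the planes below a
point $q$. For a set $H$ of planes and a triangle $\tau$, the \emph{conflict
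list} $\Delta(H,\tau)$ consists of the planes of $H$ that pass below at least one
vertex of $\tau$. By convexity, it contains every plane of $H$ that passes below
a point on or under $\tau$.

A \emph{terrain} is the triangulated graph of a continuous piecewise linear
function on $[-1,1]^2$. By planar point location~\cite{Kirkpatrick}, a terrain
with $s$ triangles can be stored in $O(s)$ space so that a triangle meeting the
vertical line through $q$ is found in $O(\log s)$ time. We need two classical
facts.\footnote{Both are often stated in general position, and extend to
degenerate inputs by perturbation. In Fact~\ref{fact:level}, take the terrain to
be the upper hull of its vertices and let the perturbation tend to zero; the
bounds survive because ``below'' is strict. In Fact~\ref{fact:sets}, a small
perturbation destroys no strict separation.}

\begin{fact}[Shallow cuttings \cite{Matousek,Chan05}; see also \cite{HKS}]
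\label{fact:level}
For any set $H$ of $m$ nonvertical planes and any $1\le r<m$, there is a terrain
with $O(m/r)$ triangles such that every point on it has $O(r)$ planes of $H$ below
it, and every point above it has more than $r$. We call it an
\emph{approximate $r$-level} of $H$.
\end{fact}

\begin{fact}[Clarkson and Shor \cite{CS}]\label{fact:sets}
For any set $V$ of $N\ge1$ points in $\R^3$ and any $\ell\ge1$, open halfspaces
cut out only $O(N\ell^2)$ distinct subsets of $V$ of size at most $\ell$.
\end{fact}

Fact~\ref{fact:level} gives the \emph{plain method} for probing $H$ at one fixed
scale $r\ge1$. If $r\ge m$, return an array holding $H$. Otherwise locate $q$ in
an approximate $r$-level. If $q$ is above the terrain, fail. If $q$ is on or
under the triangle $\tau$, return $\Delta(H,\tau)$. The $O(m/r)$ conflict lists
have size $O(r)$ each, so storing them as arrays takes $O(m)$ space per scale.

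\subsection{Probes in Linear Space}

We now support all scales within $O(m)$ space in total. Throughout this
subsection, $H$ is a set of $m\le n$ planes.

\begin{lemma}\label{lem:atoms}
Consider $N$ triangles such that every plane of $H$ belongs to at most
$\ell\ge1$ of their conflict lists. Samplers for all these lists can be stored
in $O(m+N\ell^3)$ space.
\end{lemma}

\begin{proof}
Partition $H$ into \emph{atoms}, placing two planes in the same atom if they pass
below exactly the same triangle vertices. There are at most $3N$ vertices, and
each plane passes below at most $3\ell$ of them. By Fact~\ref{fact:sets} there
are $O(N\ell^2)$ atoms.

Store each atom once, as an array. Every conflict list is a disjoint union of
atoms, so we obtain its sampler by combining their arrays. Each atom occurs in
at most $\ell$ lists, so the alias tables have total size $O(N\ell^3)$.
\end{proof}

Some planes may belong to many lists, but there are so few of them that the
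plain method can handle them.

\begin{lemma}\label{lem:band}
Let $r_0\ge1$. With $O(m+mL^6/r_0)$ space, we can probe $H$ in $O(\log n)$ time at
each of the $L$ scales $r_0,2r_0,\dots,2^{L-1}r_0$.
\end{lemma}

\begin{proof}
Scales $r\ge m$ are answered by one array holding $H$. For every other scale,
take an approximate level of $H$. Together these levels have $N=O(m/r_0)$
triangles, whose conflict lists have total length $O(mL)$.

Let $F$ be the set of planes that belong to more than $L^2$ of these lists. Then
$|F|=O(m/L)$. Store $F$ by the plain method, with its own approximate levels, at
all $L$ scales. This takes $O(m)$ space. Store the lists
$\Delta(H\setminus F,\tau)$ of the $N$ triangles by Lemma~\ref{lem:atoms} with
$\ell=L^2$. This takes $O(m+NL^6)=O(m+mL^6/r_0)$ space.

To probe $H$ at scale $r$, locate $q$ in the approximate $r$-level of $H$, and
also probe $F$ at scale $r$. If $q$ is above that level or the probe of $F$
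fails, then more than $r$ planes of $H$ pass below $q$, and we fail. Otherwise we
have a triangle $\tau$ and a set $Y\subseteq F$. We return the combined sampler
for the disjoint sets $\Delta(H\setminus F,\tau)$ and $Y$. Their union has size
$O(r)$ and contains every plane of $H$ below $q$.
\end{proof}

\begin{lemma}\label{lem:probe}
With $O(m)$ space, we can probe $H$ in $O(\log n)$ time at any real scale $r>0$.
\end{lemma}

\begin{proof}
Consider the scales $2^i\log n$ for $0\le i\le\lceil\log n\rceil$. Apply
Lemma~\ref{lem:band} once to those that are less than $\log^6n$, and once to the
rest. In the first application $L=O(1+\log\log n)$ and $r_0=\log n$. In the second
$L=O(\log n)$ and $r_0\ge\log^6n$. Both have $L^6/r_0=O(1)$, so the space is
$O(m)$.

If $r\ge m$, return $H$. If $\log n\le r<m$, round $r$ up to a stored scale, which
at most doubles it, and probe at that scale. Otherwise $r<\log n$, and we probe at
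scale $\log n$. If this fails, so do we. If not, scan the $O(\log n)$ planes
returned and copy those below $q$ to an array. Return the array if its size is
at most $r$, and fail otherwise.
\end{proof}

\subsection{The Final Bound}

\begin{theorem}[Afshani and Phillips \cite{AP}]\label{thm:main}
Any set of $n\ge2$ points in $\R^3$ with weights in $[1,U]$ has a data structure
of size $O(n\min\{\log n,\log\log_nU\})$, where $\log\log_nU$ is read as at least
$1$, with the following property. Given a halfspace and an integer $k$, it either
reports that the halfspace contains no input point, or returns $k$ independent
samples from the points in it, with probabilities exactly proportional to their
weights. The expected query time is $O(\log^2n+k)$.
\end{theorem}

\begin{proof}
Store each class of dual planes by Lemma~\ref{lem:probe}. The classes are
disjoint, so this takes $O(n)$ space. By Lemma~\ref{lem:reduction}, it only
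remains to find $B$.

Group the planes according to the interval $[n^i,n^{i+1})$ that contains their
weight. There are $t\le\min\{n,1+\log_nU\}$ nonempty groups. Place them, in order
of weight, at the leaves of a balanced binary tree. At each node store the lower
envelope of the planes in its subtree. This is a terrain of size linear in the
number of those planes, so the tree takes $O(n(1+\log t))$ space, which is within
the claimed bound.

A subtree contains a plane below $q$ exactly when $q$ is above its envelope, and
we can test this in $O(\log n)$ time. If the test is negative at the root, the
range is empty. Otherwise descend, moving to the child with the larger weights
if its test is positive and to the other child if not. After $O(\log^2n)$ time we
reach the group $[n^i,n^{i+1})$ that holds the largest weight in the range. Take
$B=n^i$.
\end{proof}

\end{document}
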